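\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{N-1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Regularity for the mid-range fractional Laplacian]{Optimal regularity for the mid-range fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The mid-range fractional Laplacian is a degenerate nonconvex Isaacs operator of order $2s$. In the plane it is a multiple of the trace fractional Laplacian. We prove that, for every $s\in(0,1)$ and in every dimension, its viscosity solutions with bounded data are locally $C^\beta$ for all $\beta<2s$. If the data are H\"older continuous, then all the one-dimensional fractional Laplacians of the solution are locally bounded and the solution is $C^{2s}$ (in the sense of Zygmund when $s=1/2$). In dimension at least three this is optimal, even for the homogeneous equation. The $C^\beta$ and $C^{2s}$ estimates hold for every positive combination of a supremum and an infimum over two rotation invariant families of normalized symmetric stable operators.
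\end{abstract}

\maketitle

\section{Introduction}

The classical Laplacian of a function of two variables is the sum of its smallest and its largest pure second derivatives,
\[
\Delta u(x)=\min_{|z|=1}\frac{\partial^2u}{\partial z^2}(x)+\max_{|z|=1}\frac{\partial^2u}{\partial z^2}(x).
\]
Nothing in this formula suggests regularity. Each term diffuses along a single line, and one is concave while the other is convex. Harmonic functions are smooth because the sum happens to be linear. In dimension $N\ge3$ the same expression is $\lambda_1(D^2u)+\lambda_N(D^2u)$, which is nonlinear and degenerate. For this operator we refer to \cite{FV,FG,BHPR} for H\"older estimates and to \cite{CF} for Lipschitz estimates.

In the fractional setting linearity is lost already in the plane. Let $N\geq2$ and $s\in(0,1)$. The one-dimensional fractional Laplacian in a direction $z\in\Sph$ is, up to a constant,
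\[
\Theta_zu(x)=\int_0^\infty\frac{\delta^2_{tz}u(x)}{t^{1+2s}}\,dt,\qquad \delta^2_yu(x)=u(x+y)+u(x-y)-2u(x).
\]
Replacing second derivatives by $\Theta_zu$ in the max-min formulas for the eigenvalues of the Hessian gives the fractional eigenvalues $\Lambda^s_1u\le\dots\le\Lambda_N^su$. The extreme ones are $\Lambda_1^su=\inf_z\Theta_zu$ and $\Lambda_N^su=\sup_z\Theta_zu$. Rossi and Ruiz-Cases \cite{RR} introduced the \emph{trace fractional Laplacian} $-\sum_i\Lambda_i^s$ and the \emph{mid-range fractional Laplacian} $-\frac12(\Lambda_1^s+\Lambda_N^s)$, which are proportional when $N=2$. For $s>1/2$ they proved that the Dirichlet problems have unique continuous viscosity solutions, and they pointed to regularity as a delicate question.

Our goal is to find the interior regularity of the solutions to
\begin{equation}\label{eq:mid}
\Lambda_1^su+\Lambda_N^su=f .
\end{equation}
The best result that we know in the literature is due to Birindelli, Galise and Sire \cite{BGS}. They showed that, for $s$ close enough to $1$, bounded solutions are H\"older continuous with some exponent, and bounded entire solutions with $f=0$ are constant.

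The nonlocal $C^{1,\alpha}$ theory \cite{CS1} does not apply to \eqref{eq:mid}. The extremal inequalities for a difference $w$ of two solutions are $\Lambda_1^sw\le0\le\Lambda_N^sw$, and they hold for every function that is independent of one variable. The nonlocal Evans--Krylov theory \cite{CS2,Se} requires concavity in addition. Nevertheless, solutions gain the full order of the equation.

In this paper solutions are viscosity solutions, continuous in $\R^N$ and, except in Corollary \ref{cor:liouville}, bounded. For $\beta\in(1,2)$ we write $C^\beta=C^{1,\beta-1}$.

\begin{theorem}\label{thm:main}
Let $N\ge2$, $s\in(0,1)$, and let $u$ solve \eqref{eq:mid} in $B_1$, with $f$ continuous and bounded.
\begin{enumerate}[\rm(i)]
\item For every $\beta\in(0,2s)$ there is $C=C(N,s,\beta)$ such that
\[
\|u\|_{C^\beta(B_{1/2})}\le C\big(\|u\|_{L^\infty(\R^N)}+\|f\|_{L^\infty(B_1)}\big).
\]
\item For every $\alpha\in(0,1)$ there is $C=C(N,s,\alpha)$ such that
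\[
\sup_{|z|=1}\|\Theta_zu\|_{L^\infty(B_{1/2})}+\sup_{x\in B_{1/2},\,y\ne0}\frac{|\delta_y^2u(x)|}{|y|^{2s}}
\le C\big(\|u\|_{C^\alpha(\R^N)}+\|f\|_{C^\alpha(B_1)}\big),
\]
where $\Theta_zu$ is taken in the sense of distributions. If $s\ne1/2$, the same bound holds for $\|u\|_{C^{2s}(B_{1/2})}$.
\end{enumerate}
\end{theorem}

In particular, solutions are continuously differentiable in the whole range $s>1/2$ considered in \cite{RR}.

For nondegenerate linear stable operators the hypotheses of (ii) give $C^{2s+\alpha}$ regularity \cite{RS}. This fails for \eqref{eq:mid}. Indeed, up to a constant factor, every compactly supported function of one variable with bounded fractional Laplacian is the restriction of a solution to a line.

\begin{theorem}\label{thm:sharp}
Let $N\ge3$ and $s\in(0,1)$, and let $\Theta$ denote the operator $\Theta_z$ in dimension one. There are $c_0>0$ and a bounded function $U\in C^s(\R^N)\cap C^\infty(B_1)$, vanishing on the $x_3$-axis, such that
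\[
u(x)=U(x)+w(x_3)\quad\text{solves}\quad\Lambda_1^su+\Lambda_N^su=0\ \text{ in }B_1
\]
for every $w\in C_c(\R)$ with $\|\Theta w\|_{L^\infty(\R)}\le c_0$. Consequently, there are globally H\"older continuous solutions of the homogeneous equation that are not in $C^\beta(B_{1/2})$ for any $\beta>2s$ and, when $s=1/2$, are not Lipschitz in $B_{1/2}$.
\end{theorem}

Theorem \ref{thm:main} is a case of a general result for sums of a convex and a concave operator. For a probability measure $\mu$ on $\Sph$ let $L_\mu=\int\Theta_z\,d\mu(z)$. Up to a positive factor, these are all the symmetric stable operators of order $2s$, including the degenerate ones. If $\sigma$ is the uniform measure, $L_\sigma$ is a positive multiple of $-(-\Delta)^s$. Given two families $\cA,\cB$ of probability measures on $\Sph$, consider
\begin{equation}\label{eq:I}
\cI u=\theta\sup_{\mu\in\cA}L_\mu u+(1-\theta)\inf_{\nu\in\cB}L_\nu u,\qquad 0<\theta<1 .
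\end{equation}
We always assume that
\begin{equation}\label{eq:H}
\sigma\text{ belongs to the weak-$*$ closed convex hulls of both $\cA$ and $\cB$.}
\end{equation}
Averaging over rotations shows that \eqref{eq:H} holds whenever the two families are nonempty and rotation invariant. Dirac masses give $\theta\Lambda_N^s+(1-\theta)\Lambda_1^s$. Uniform measures on great spheres give the operators $T_j^++T_i^-$ proposed in \cite[Section 5.3]{RR}. Orthonormal frames give the combinations $a\cI_k^-+b\cI_m^+$ of fractional truncated Laplacians \cite{BGT} considered in \cite{BGS}.

\begin{theorem}\label{thm:general}
Theorem \ref{thm:main} holds for the equation $\cI u=f$, with the first term in {\rm(ii)} replaced by
\[
\sup_{\mu\in\cA}\|(L_\mu u)_+\|_{L^\infty(B_{1/2})}+\sup_{\nu\in\cB}\|(L_\nu u)_-\|_{L^\infty(B_{1/2})},
\]
that is, by one-sided bounds in the sense of distributions. The constants also depend on $\theta$, but not on $\cA$ or $\cB$.
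\end{theorem}

We record two consequences. The first one applies to the solutions of the mid-range Dirichlet problem constructed in \cite{RR}. The second one extends the Liouville theorem of \cite{BGS} to all $s$ and to every power growth below the integrability threshold $2s$.

\begin{corollary}\label{cor:dirichlet}
Let $\Omega$ be a bounded Lipschitz domain. Let $u$ solve $\cI u=f$ in $\Omega$ with $u=g$ in $\R^N\setminus\Omega$, where $f$ and $g$ are bounded and H\"older continuous. Then $|\delta^2_yu(x)|\le C|y|^{2s}$ locally uniformly for $x\in\Omega$. In particular $u\in C^{2s}_{\rm loc}(\Omega)$ if $s\neq1/2$.
\end{corollary}

\begin{corollary}\label{cor:liouville}
If $\cI u=0$ in $\R^N$ and $|u(x)|\le C(1+|x|)^{\beta_0}$ for some $\beta_0\in[0,2s)$, then $u$ is affine.
\end{corollary}

Let us describe the ideas in the proofs. Suppose that $u$ is a smooth entire solution of \eqref{eq:mid} with $f=0$, and put $G=\Lambda_N^su=-\Lambda_1^su$. If $\xi$ and $\xi'$ are the extremal directions at $x$, then $\Theta_\xi u$ and $-\Theta_{\xi'}u$ both touch $G$ from below at $x$. Hence
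\begin{equation}\label{eq:formal}
(\Theta_{\xi'}+\Theta_\xi)G(x)\ge\Theta_{\xi'}\Theta_\xi u(x)-\Theta_\xi\Theta_{\xi'}u(x)=0,
\end{equation}
so $G$ is a subsolution of the linearized equation. For second order equations of the form convex plus concave this observation is due to Collins \cite{Co}; see also the earlier work \cite{CY}. It is also a relative of the monotonicity of slopes in tug-of-war games \cite{PSSW}. Collins continues with the weak Harnack inequality, using uniform ellipticity and a given bound on the Hessian. None of these is available here. Moreover, the contribution of the exterior values is only H\"older continuous, so the equation cannot be differentiated.

We therefore work one scale at a time. At each scale we approximate $u$ by the solution $v$ of a resolvent equation with integrable kernels, for which a version of \eqref{eq:formal} is rigorous. We then use a Bernstein argument, maximizing the sum of $G$, a quadratic function of $Dv$, and an exponential of the difference between $v$ and a mollification of $u$. The quadratic term controls the short jumps of the linearized operator, however degenerate it is. The exponential separates the convex half of that operator from the concave half. The outcome is that the size of $G$ at scale $r$ exceeds its size at scale $r^{1-\gamma}$ only by an error, and these errors can be summed. Other nonlocal versions of the Bernstein technique were developed in \cite{CDV,RTW}. Our iteration starts from a small H\"older exponent, for which we use Silvestre's argument \cite{Si}.

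The paper is organized as follows. Section \ref{sec:prelim} contains the definitions and the preliminary estimates. In Section \ref{sec:reg} we study the regularized problem. In Section \ref{sec:main} we prove Theorems \ref{thm:main} and \ref{thm:general} and their corollaries, and in Section \ref{sec:sharp} we prove Theorem \ref{thm:sharp}. Section \ref{sec:ext} lists what remains open, including the trace fractional Laplacian for $N\ge3$.

\section{Viscosity solutions. Preliminary estimates}\label{sec:prelim}

\subsection{Notation and definition of solution}
Replacing $\cA$ and $\cB$ by their closed convex hulls does not change $\cI$. So we assume that both families are convex and contain $\sigma$. For $a=(a_z)\in C(\Sph)$ we write $\la\mu,a\ra=\int a_z\,d\mu(z)$ and
\[
\cF(a)=\theta\sup_{\mu\in\cA}\la\mu,a\ra+(1-\theta)\inf_{\nu\in\cB}\la\nu,a\ra .
\]
The map $\cF$ is nondecreasing and positively homogeneous, and $\cF(a+t)=\cF(a)+t$ for $t\in\R$. In order to localize we allow sources that depend on the direction, and we study
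\begin{equation}\label{eq:E}
\cF\big(\Theta_zu(x)+b_z(x)\big)=0,\qquad x\in\Omega,
\end{equation}
where $b$ is bounded and continuous in $(x,z)$. The choice $b_z=-f$ gives $\cI u=f$. Set
\[
E_{z,\eta}(u,\phi,x)=\int_0^\eta\frac{\delta^2_{tz}\phi(x)}{t^{1+2s}}\,dt+\int_\eta^\infty\frac{\delta^2_{tz}u(x)}{t^{1+2s}}\,dt .
\]

\begin{definition}
A bounded $u\in C(\R^N)$ is a subsolution of \eqref{eq:E} if
\[
\cF\big(E_{z,\eta}(u,\phi,x)+b_z(x)\big)\ge0
\]
whenever $x\in\Omega$, $\eta>0$, $\phi\in C^2(\R^N)$, and $u-\phi$ attains its maximum over $B_\eta(x)$ at $x$. Supersolutions are defined with minima and the opposite inequality. A solution is both a subsolution and a supersolution.
\end{definition}

This is the notion used in \cite{RR}; see also \cite{BI}. It makes sense as well under the growth condition of Corollary \ref{cor:liouville}. Since $E_{z,\eta}$ is monotone in $\eta$ at a contact point, it suffices to test with small $\eta$. Note the symmetry
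\begin{equation}\label{eq:sym}
(u,b,\cA,\cB,\theta)\longmapsto(-u,-b,\cB,\cA,1-\theta),
\end{equation}
which maps solutions to solutions. Constants may always depend on $N,s,\theta$.

We will cut off solutions as follows. Let $u$ solve \eqref{eq:E} in $B_1$ and let $R<1$. Take $\chi,\chi'\in C_c^\infty(B_1)$ with $\chi'=1$ in $B_R$ and $\chi=1$ near the support of $\chi'$. Then $\chi u$ solves \eqref{eq:E} in $B_R$ with the source
\begin{equation}\label{eq:cut}
\tilde b_z=\chi'\,\big(b_z+\Theta_z((1-\chi)u)\big).
\end{equation}
This source is continuous and compactly supported, and $\|\tilde b\|_\infty\le C(\|b\|_\infty+\|u\|_\infty)$. Likewise, $\|\tilde b_z\|_{C^\alpha}\le C(\|b_z\|_{C^\alpha(B_1)}+\|u\|_{C^\alpha(\R^N)})$.

\subsection{A first H\"older estimate}
The next two lemmas follow \cite{Si}. We include the short proofs for completeness.

\begin{lemma}\label{lem:growth}
Given $m>0$ there are $\eps_0\in(0,1/4)$ and $\gamma_0\in(0,s)$ with the following property. Let $w$ be a subsolution of \eqref{eq:E} in $B_1\cap\{w>1/2\}$ with $|b|\le\eps_0$. Assume that $w\le1$ in $B_1$, that $w(x)\le|2x|^{\gamma_0}$ outside $B_1$, and that $D=B_1\cap\{w\le1/2\}$ has measure at least $m$. Then $w\le1-\eps_0$ in $B_{1/2}$.
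\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(B_{3/4})$ with $0\le\chi\le1$ and $\chi=1$ in $B_{1/2}$. If the conclusion fails, the maximum of $W=w+\eps_0\chi$ over $\overline{B_1}$ exceeds $1$. It is attained at some $x\in B_{3/4}$ with $w(x)>1/2$. The difference $W(y)-W(x)$ is at most $0$ in $B_1$, at most $-1/4$ in $D$, and at most $|2y|^{\gamma_0}-1$ outside $B_1$. Thus
\[
E_{z,\eta}(w,-\eps_0\chi,x)\le C\eps_0+o(1)-\tfrac14I_z,\qquad I_z=\int_{|t|>\eta}\frac{\mathbf 1_D(x+tz)}{|t|^{1+2s}}\,dt\geq0,
\]
where $o(1)\to0$ uniformly as $\gamma_0\to0$. In polar coordinates we see that $\int I_z\,d\sigma\ge cm$ for small $\eta$. We drop $I_z$ in the supremum and choose $\nu=\sigma$ in the infimum. This gives $0\le C\eps_0+o(1)-(1-\theta)cm/4$, which is false for small $\eps_0$ and $\gamma_0$.
\end{proof}

\begin{lemma}\label{lem:holder}
{\rm(a)} There are $\gamma_1,C>0$ such that every solution of \eqref{eq:E} in $B_1$ with $|u|,|b|\le1$ satisfies $|u(x)-u(0)|\le C|x|^{\gamma_1}$.

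{\rm(b)} Under the hypotheses of Corollary \ref{cor:dirichlet}, $u$ is H\"older continuous in $\R^N$.
\end{lemma}

\begin{proof}
(a) Take $m=|B_1|/2$, and choose $\eps_0,\gamma_0$ in Lemma \ref{lem:growth} that work for both $\theta$ and $1-\theta$. Let $0<\gamma_1\le\gamma_0$ satisfy $2^{-\gamma_1}\ge1-\eps_0$, and multiply $u$ and $b$ by $\eps_0$. We construct nested intervals $I_k\supset u(B_{2^{-k}})$ of length $2^{-k\gamma_1}$. For $k\le0$ we center them at $0$. Suppose that they are given up to some $k\ge0$, and let $w(x)=2^{k\gamma_1}(u(2^{-k}x)-\min I_k)$. Both $w$ and $1-w$ satisfy the bounds of Lemma \ref{lem:growth}, and one of them satisfies the measure condition. That lemma provides $I_{k+1}$.

(b) There is $m>0$ with $|B_r(x_0)\setminus\Omega|\ge mr^N$ for $x_0\in\partial\Omega$ and $r\le1$. Choose $\eps_0$ and an exponent $\gamma_2$ for this $m$ as in (a), with $\gamma_2$ at most the H\"older exponent of $g$. For a large $C$ independent of $x_0$, the function $\tilde u=(u(x_0+\cdot)-g(x_0))/C$ is bounded by $1$, has a source bounded by $\eps_0$, and satisfies $|\tilde u(x)|\le|x|^{\gamma_2}/2$ when $x_0+x\notin\Omega$. Applying Lemma \ref{lem:growth} to $\pm2^{k\gamma_2}\tilde u(2^{-k}\cdot)$, we get by induction that $|\tilde u|\le2^{-k\gamma_2}$ in $B_{2^{-k}}$. Hence $|u(x)-u(x_0)|\le C|x-x_0|^{\gamma_2}$.

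Now let $x\in\Omega$ and $|x-y|=t\le1$. If $B_{\sqrt t}(x)\subset\Omega$, then (a), rescaled, gives $|u(x)-u(y)|\le Ct^{\gamma_1/2}$. Otherwise the boundary estimate gives the bound $Ct^{\gamma_2/2}$.
\end{proof}

\subsection{Second differences}
For $0<\beta<2$ let
\[
\|u\|_\beta=\|u\|_\infty+\sup_{y\neq0}|y|^{-\beta}\|\delta_y^2u\|_\infty .
\]
For $\beta\ne1$ this norm is equivalent to that of $C^\beta(\R^N)$; see \cite[Chapter V]{St}. The condition is local: if $|u|\le1$ and $|\delta^2_yu(x)|\le|y|^\beta$ for all $x\in B_R$ and all $y$, then $\|\chi u\|_\beta\le C$ for each fixed $\chi\in C_c^\infty(B_R)$.

Fix a nonnegative radial mollifier $\zeta\in C_c^\infty(B_1)$, and write $\zeta_t=t^{-N}\zeta(\cdot/t)$ and $u_t=u*\zeta_t$. Since $\zeta$ and $D^2\zeta$ are even,
\begin{equation}\label{eq:moll1}
|u_t(x)-u(x)|+t^2|D^2u_t(x)|\le C\sup_{|y|\le t}|\delta_y^2u(x)| .
\end{equation}
Suppose that $\|u\|_\beta\le1$. By \eqref{eq:moll1}, on each ball of radius $t$ the function $u$ is within $Ct^\beta$ of an affine function. Therefore $|D^3u_t|\le Ct^{\beta-3}$ and $|\partial_tDu_t|\le Ct^{\beta-2}$. It follows that
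\begin{equation}\label{eq:moll2}
\begin{gathered}
|\delta^2_yu_t|+t\,|\delta_y^2Du_t|\le C\min\{|y|^2t^{\beta-2},|y|^\beta\},\\
|Du_\rho-Du_\ell|\le C\int_\rho^\ell t^{\beta-2}\,dt\qquad(\rho\le\ell).
\end{gathered}
\end{equation}

We also need a classical fact about the fractional Laplacian.

\begin{lemma}\label{lem:riesz}
If $w\in C_c^\infty(\R^N)$ and $|L_\sigma w|\le M$ in $B_R(x)$, then
\[
|\delta_y^2w(x)|\le C\big(M+R^{-2s}\|w\|_\infty\big)|y|^{2s}\qquad\text{for all }y .
\]
\end{lemma}

\begin{proof}
We may assume that $x=0$, $R=1$ and $|y|\le1/4$. Let $\mathcal R=c|\cdot|^{2s-N}$ be the fundamental solution of $L_\sigma$. Then $\delta^2_yw(0)=\int\delta_y^2\mathcal R\;L_\sigma w$, and $\|\delta_y^2\mathcal R\|_{L^1}=C|y|^{2s}$ by scaling. Take $\chi\in C_c^\infty(B_1)$ equal to $1$ in $B_{1/2}$. The part $\chi\,\delta_y^2\mathcal R$ contributes at most $CM|y|^{2s}$. The remainder $\varphi=(1-\chi)\delta_y^2\mathcal R$ satisfies $\|L_\sigma\varphi\|_{L^1}\le C\|\varphi\|_{W^{2,1}}\le C|y|^2$. Integrating by parts, it contributes at most $C\|w\|_\infty|y|^2$.
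\end{proof}

\section{A regularized problem}\label{sec:reg}

In this section we make \eqref{eq:formal} rigorous. For $\eps>0$ let $k_\eps(t)=\max\{|t|,\eps\}^{-1-2s}$, and define
\begin{gather*}
\Theta_z^\eps w(x)=\int_\R\big(w(x+tz)-w(x)\big)k_\eps(t)\,dt,\qquad L^\eps_\mu=\int\Theta_z^\eps\,d\mu(z),\\
\Gamma_\mu(V)(x)=\int\!\!\int_\R|V(x+tz)-V(x)|^2k_\eps(t)\,dt\,d\mu(z).
\end{gather*}
The operators $L_\mu^\eps$ are convolutions with finite measures, so they commute. We denote by $C_0^1$ the space of $C^1$ functions that vanish at infinity together with their gradient.

\begin{lemma}\label{lem:reg}
Let $\lambda,\eps>0$ and $g,h\in C_c^\infty(\R^N)$. Let $c_z(x)$ and $D_xc_z(x)$ be continuous and compactly supported in $\R^N\times\Sph$. Suppose that
\begin{align*}
G_0&\ge\eps+\sup_z\|\Theta_z^\eps g+c_z\|_\infty+\lambda^{-1}\sup_{z,z'}\|\Theta_z^\eps c_{z'}\|_\infty,\\
V_0&\ge\|Dg-Dh\|_\infty+\lambda^{-1}\sup_z\|\Theta_z^\eps Dh+Dc_z\|_\infty .
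\end{align*}
Then there are $v\in C_0^1$, $G\in C(\R^N)$, and measures $\mu_x\in\cA$, $\nu_x\in\cB$ for $x\in\R^N$, with the following properties. Put
\begin{gather*}
a_z=\Theta_z^\eps v+c_z-\lambda(v-g),\qquad V=Dv-Dh,\\
\pi_x=\theta\mu_x+(1-\theta)\nu_x,\qquad \cL w(x)=L^\eps_{\pi_x}w(x).
\end{gather*}
Then, at every point $x$,
\begin{enumerate}[\rm(a)]
\item $|\cF(a)|\le\eps$, \ $\lambda|v-g|\le G_0$, \ $|V|\le V_0$, \ and \ $|G|\le2G_0$;
\item $\sup_{\mu\in\cA}\la\mu,a\ra-\eps\le G\le\la\mu_x,a\ra$;
\item $\cL G\ge-3\lambda G_0$ \ and \ $\cL|V|^2\ge\Gamma_{\pi_x}(V)-\lambda V_0^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1. Smoothing of $\cF$.} Let $\cA'\subset\cA$ and $\cB'\subset\cB$ be finite sets containing $\sigma$, to be chosen in Step 3. Define
\[
S_{\cA}(a)=\frac1p\log\Big(\frac1{\#\cA'}\sum_{\mu\in\cA'}e^{p\la\mu,a\ra}\Big),
\]
and define $S_\cB$ in the same way. We take $p$ so large that these quantities are within $\eps/2$ of the maxima of $\la\mu,a\ra$ over $\cA'$ and $\cB'$. The function $S_\cA$ is smooth and convex, and $S_\cA(0)=0$. Its derivative $S'_\cA(a)$ is a convex combination of elements of $\cA'$, with weights that are Lipschitz in $a$. By convexity,
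\begin{equation}\label{eq:euler}
S_\cA(a)\le\la S_\cA'(a),a\ra .
\end{equation}
The same holds for $S_\cB$. The map $\cF_\eps(a)=\theta S_\cA(a)-(1-\theta)S_\cB(-a)$ is nondecreasing, vanishes at $0$, and satisfies $\cF_\eps(a+t)=\cF_\eps(a)+t$.

\emph{Step 2. Existence.} Let $m=\int k_\eps$ and $A_z=\Theta_z^\eps+m$, which is a convolution with a positive measure of mass $m$. The equation $\cF_\eps(a)=0$ is equivalent to
\[
v=(m+\lambda)^{-1}\big[\cF_\eps(A_zv+c_z)+\lambda g\big].
\]
The right-hand side is a contraction of $C_0(\R^N)$ with constant $q=m/(m+\lambda)$. Its iterates $v_j$, starting from $0$, belong to $C^1_0$ and satisfy $\|Dv_{j+1}\|_\infty\le q\|Dv_j\|_\infty+C$. So their gradients are bounded. Since the weights are Lipschitz, we also have
\[
\|Dv_{j+1}-Dv_j\|_\infty\le q\|Dv_j-Dv_{j-1}\|_\infty+Cq^j,
\]
with $C$ independent of $j$. Hence the fixed point $v$ belongs to $C_0^1$. We define
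\[
G=S_\cA(a)=\tfrac{1-\theta}{\theta}\,S_\cB(-a),\qquad\mu_x=S_\cA'(a(x)),\qquad\nu_x=S_\cB'(-a(x)).
\]

\emph{Step 3. Bounds for $v$ and $V$.} At a positive maximum of $v-g$ we have $a_z\le G_0-\lambda(v-g)$ for all $z$. Since $\cF_\eps(a)=0$, this gives $\lambda(v-g)\le G_0$. The lower bound is proved in the same way.

Differentiating the equation gives $\la\pi_x,Da(x)\ra=0$, that is,
\[
\cL V=\lambda(V-Y),\qquad Y=Dg-Dh+\lambda^{-1}\la\pi_x,\Theta^\eps_z Dh+Dc_z\ra .
\]
As $|Y|\le V_0$, we obtain
\[
\cL|V|^2=2V\cdot\cL V+\Gamma_{\pi_x}(V)\ge\lambda(|V|^2-V_0^2)+\Gamma_{\pi_x}(V).
\]
This proves the second inequality in (c). At a maximum of $|V|$ it gives $|V|\le V_0$.

These bounds for $v$ and $Dv$ do not depend on $\cA'$, $\cB'$ or $p$. They imply that $|\Theta^\eps_zv-\Theta^\eps_{z'}v|\le C\int\min\{1,|t||z-z'|\}k_\eps(t)\,dt$. Thus the functions $z\mapsto a_z(x)$ lie in a compact subset of $C(\Sph)$ that is independent of these choices. We choose $\cA'$ and $\cB'$ so that, on this compact set, they realize the supremum and the infimum in $\cF$ up to $\eps/2$. This gives $|\cF(a)|\le\eps$ and, with \eqref{eq:euler}, property (b).

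\emph{Step 4. The inequality for $G$.} Fix $x$, and write $\mu=\mu_x$, $\nu=\nu_x$, $P=L_\mu^\eps$ and $Q=L_\nu^\eps$. By convexity, for every $y$,
\begin{align*}
G(y)-G(x)&\ge\la\mu,a(y)-a(x)\ra,\\
\theta\big(G(y)-G(x)\big)&\ge-(1-\theta)\la\nu,a(y)-a(x)\ra .
\end{align*}
We use the first inequality in $QG(x)$ and the second in $PG(x)$. Since $PQv=QPv$, we find at $x$
\[
\frac{\cL G}{1-\theta}\ge Q\la\mu,a\ra-P\la\nu,a\ra=Q\la\mu,c\ra-P\la\nu,c\ra+\lambda(P-Q)(v-g).
\]
Here $(P-Q)(v-g)=\la\mu-\nu,\,a_z-\Theta_z^\eps g-c_z\ra$. By \eqref{eq:euler},
\[
\la\mu-\nu,a\ra\ge S_\cA(a)+S_\cB(-a)=\frac{G}{1-\theta}.
\]
Therefore $\cL G\ge\lambda(G-2G_0)$. As $G$ vanishes at infinity, this implies $G\le2G_0$. Finally, $\sigma\in\cA'\cap\cB'$ gives $S_\cA(a)+S_\cB(-a)\ge-\eps$, so $G\ge-\eps\ge-G_0$. This completes (a) and (c).
\end{proof}

The quantity $\Gamma$ controls the short jumps.

\begin{lemma}\label{lem:CS}
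If $w\in C^1_0$, $\eps\le t_0$, and $\nu$ is a probability measure on $\Sph$, then
\[
\Big|\int\!\!\int_{|t|<t_0}\big(w(x+tz)-w(x)\big)k_\eps(t)\,dt\,d\nu(z)\Big|\le Ct_0^{1-s}\,\Gamma_\nu(Dw)(x)^{1/2}.
\]
\end{lemma}

\begin{proof}
By Fubini's theorem the inner integral equals
\[
\int_{|t|<t_0}z\cdot\big(Dw(x+tz)-Dw(x)\big)\,j(t)\,dt,\qquad j(t)=\operatorname{sgn}(t)\int_{|t|}^{t_0}k_\eps .
\]
We have $|j(t)|\le C\max\{|t|,\eps\}^{-2s}$, so $\int_{|t|<t_0}j^2/k_\eps\le Ct_0^{2-2s}$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Interior regularity}\label{sec:main}

\subsection{Passing from one scale to the next}
We measure the two halves of the operator at scale $t$ by
\[
M_t(x)=\max\Big\{\sup_{\mu\in\cA}\la\mu,\Theta_z u_t(x)+b_z(x)\ra,\ -\inf_{\nu\in\cB}\la\nu,\Theta_z u_t(x)+b_z(x)\ra\Big\}.
\]
This quantity is invariant under \eqref{eq:sym}. Since $\sigma\in\cA\cap\cB$, it is nonnegative and
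\begin{equation}\label{eq:Msigma}
|L_\sigma u_t|\le M_t+\|b\|_\infty .
\end{equation}
Set $n=3/(s(1-s))$. The next estimate is the core of the paper. It is essential that the first term on the right has coefficient one.

\begin{proposition}\label{prop:key}
Let $0<\beta<2s$, $0\le\alpha\le1$ and $0<\gamma\le(2s+\alpha-\beta)/(24n)$. Let $u$ and $b$ be continuous and compactly supported, with
\[
\|u\|_\beta\le1,\qquad|b|\le1,\qquad|b_z(x)-b_z(y)|\le2|x-y|^\alpha .
\]
Let $0<r\le1$, $\tau=r^{1-\gamma}$ and $d=\sqrt r$. Suppose that $u$ solves \eqref{eq:E} in $B_{6d}(x_0)$, and put
\[
Z=\tau^{-2s}\sup\big\{|\delta_y^2u(x)|:\ x\in B_{6d}(x_0),\ |y|\le\tau\big\}.
\]
Then, for every $J\ge1$,
\begin{equation}\label{eq:key}
M_r(x_0)\le\sup_{B_{6d}(x_0)}M_\tau+CJ^{s-1}Z+Ce^{2J}r^{(1+\gamma)\beta-2s},
\end{equation}
where $C=C(N,s,\theta,\beta)$.
\end{proposition}

\begin{proof}
Let $x_0=0$. By \eqref{eq:sym} it suffices to bound the supremum over $\cA$ in $M_r(0)$. The parameter $\eps$ will tend to $0$ with everything else fixed, and $o(1)$ refers to this limit.

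\emph{Step 1. Choice of the scales.} Let
\[
\kappa=r^{2\gamma},\qquad\rho=r^{1+\gamma}=\kappa\tau,\qquad\ell=\kappa^{-n}\rho,\qquad\lambda=\ell^{-2s}.
\]
We have $4n\gamma\le1/2$ and $6n\gamma\le2s+\alpha-\beta$. Hence
\begin{equation}\label{eq:scales}
\rho\le r\le\tau\le\ell\le\ell^2/\rho\le d\le1,\qquad\ell^\alpha\le\lambda\rho^\beta .
\end{equation}
We apply Lemma \ref{lem:reg} with
\[
g=u_\rho,\qquad h=u_\ell,\qquad c_z=b_z*\zeta_\ell .
\]
By \eqref{eq:moll2}, $|\Theta_z^\eps u_t|+t|\Theta_z^\eps Du_t|\le Ct^{\beta-2s}$. We also have $|\Theta_z^\eps c_{z'}|\le C\lambda$, $|Dc|\le C/\ell$ and $|c-b|\le2\lambda\rho^\beta$. Since $\beta-1<s^2$, for $\rho\le t\le\ell$ we have $t^{\beta-1}\le\rho^{\beta-1}(t/\rho)^{s^2}$. Using \eqref{eq:moll2} again, we may therefore take, for all $\eps\le1$,
\[
G_0=C_0\rho^{\beta-2s},\qquad V_0=C_0\rho^{\beta-1}(\ell/\rho)^{s^2},
\]
with a constant $C_0\ge1$. Because $2s(1-s)n=6$, we have $\lambda V_0^2=\kappa^6\rho^{2s-2}G_0^2$, as well as $2sn\ge6$ and $(2-\beta)n\ge6$. It follows that
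\begin{equation}\label{eq:small}
\begin{gathered}
\tau^{2-2s}\lambda V_0^2\le\kappa^4G_0^2,\qquad\lambda\tau^\beta\le\kappa^2G_0,\qquad\tau^{2-2s}\ell^{\beta-2}\le\kappa G_0,\\
\lambda\rho^\beta\le\tau^{-2s}\rho^\beta\le r^{-2s}\rho^\beta=r^{(1+\gamma)\beta-2s}=\kappa^sG_0/C_0 .
\end{gathered}
\end{equation}
By Lemma \ref{lem:reg}(a), $v$ is Lipschitz uniformly in $\eps$. Moreover, with $H=C\lambda^{-1}G_0$,
\begin{equation}\label{eq:far}
|u-v|+|u_\tau-v|\le H\ \text{ in }\R^N,\qquad Hd^{-2s}\le C\lambda\rho^\beta .
\end{equation}
The last inequality uses $d\ge\ell^2/\rho$.

\emph{Step 2. The function $v$ is close to $u$.} We claim that, for small $\eps$,
\begin{equation}\label{eq:close}
|u-v|\le C\rho^\beta\quad\text{in }B_{4d}.
\end{equation}
Suppose that $m=\sup_{B_{4d}}(u-v)$ is positive. Take a smooth $\psi$ with $0\le\psi\le1$, $\psi=0$ in $B_{4d}$, $\psi=1$ outside $B_{5d}$, and $|D^2\psi|\le Cd^{-2}$. Then $|\Theta_z\psi|\le Cd^{-2s}$. Consider
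\[
\Psi(x,y)=u(x)-v(y)-2H\psi(x)-\eps^{s-1}|x-y|^2 .
\]
Since $v$ is uniformly Lipschitz, $\Psi\le-H+o(1)$ when $x\notin B_{5d}$. So $\Psi$ attains its maximum, which is at least $m$, at a point $(x,y)$ with $x\in B_{5d}$ and $|x-y|=o(1)$. Moving both variables together, and then $y$ alone, we get
\[
\delta^2_{tz}u(x)\le\delta^2_{tz}v(y)+2H\delta^2_{tz}\psi(x),\qquad\delta_{tz}^2v(y)\ge-2\eps^{s-1}t^2 .
\]
We use the first inequality for $t>\eps$ and the second for $t<\eps$. With the test function $\phi=2H\psi+\eps^{s-1}|\cdot-y|^2$ this gives
\[
E_{z,\eps}(u,\phi,x)\le\Theta_z^\eps v(y)+CHd^{-2s}+C\eps^{1-s}\qquad\text{for all }z .
\]
Since $u$ is a subsolution, \eqref{eq:far} and Lemma \ref{lem:reg}(a) yield
\[
0\le\cF\big(\Theta_z^\eps v(y)+c_z(y)\big)+C\lambda\rho^\beta+o(1)\le\lambda(v-g)(y)+C\lambda\rho^\beta+o(1).
\]
On the other hand, $(v-g)(y)\le u(x)-m-g(y)\le C\rho^\beta-m+o(1)$. Hence $m\le C\rho^\beta+o(1)$. The bound for $v-u$ follows in the same way from the supersolution property. This proves \eqref{eq:close}.

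\emph{Step 3. The auxiliary function.} Let $\varphi=v-u_\tau$. By \eqref{eq:moll1} and \eqref{eq:close},
\[
|\varphi|\le\Phi:=C(Z\tau^{2s}+\rho^\beta)\quad\text{in }B_{4d},
\]
and $\Phi\le C\tau^\beta$. Define
\[
K=J/\Phi,\qquad\tilde\varphi=\min\{\varphi,\Phi\},\qquad X=e^{K(\tilde\varphi-\Phi)} .
\]
Then $0<X\le1$ in $\R^N$ and $X\ge e^{-2J}$ in $B_{4d}$. Let $\psi_1$ be a function like $\psi$, equal to $0$ in $B_d$ and to $1$ outside $B_{2d}$. Consider
\[
W=G+\frac{\kappa G_0}{V_0^2}|V|^2+\frac{\lambda}{\kappa K}X-C_1G_0\psi_1 .
\]
By \eqref{eq:small}, $\lambda/(\kappa K)\le C\lambda\tau^\beta/\kappa\le C\kappa G_0$. So the two middle terms lie between $0$ and $C\kappa G_0$. Since $|G|\le2G_0$, we can fix the constant $C_1$ so that $W$ attains its maximum over $\R^N$ at a point $\bar x\in B_{2d}$. Then
\begin{equation}\label{eq:supG}
\sup_{B_d}G\le G(\bar x)+C\kappa G_0 .
\end{equation}

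In the rest of this step all functions are evaluated at $\bar x$. We write $\bar\mu=\mu_{\bar x}$, $\bar\nu=\nu_{\bar x}$ and $\Gamma=\Gamma_{\pi_{\bar x}}(V)$. We have $\cL W\le0$ and $|\cL\psi_1|\le Cd^{-2s}\le C\lambda$. So Lemma \ref{lem:reg}(c) gives
\begin{equation}\label{eq:bern}
\frac{\kappa G_0}{V_0^2}\,\Gamma+\frac\lambda{\kappa K}\,\cL X\le C\lambda G_0 .
\end{equation}
To bound $\cL X$ from below we have two inequalities, both valid for every $y$:
\[
X(y)-X(\bar x)\ge KX(\bar x)\big(\tilde\varphi(y)-\tilde\varphi(\bar x)\big),\qquad X(y)-X(\bar x)\ge-X(\bar x).
\]
Let $t_0=\tau J^{-1/2}$, and let $Q_0$ be the part of $L^\eps_{\bar\nu}$ with jumps $|t|<t_0$. We use the first inequality in $L^\eps_{\bar\mu}$ and in $Q_0$, and the second in $L^\eps_{\bar\nu}-Q_0$. As $\tilde\varphi=\varphi$ in $B_{4d}$, we obtain
\[
\frac{\cL X}{KX}\ge\theta L^\eps_{\bar\mu}\tilde\varphi+(1-\theta)Q_0\varphi-\frac{Ct_0^{-2s}}K .
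\]

We estimate the three terms. First, \eqref{eq:far} gives $L^\eps_{\bar\mu}\tilde\varphi\ge L^\eps_{\bar\mu}\varphi-C\lambda\rho^\beta$. Next we write $\varphi=(v-h)+(u_\ell-u_\tau)$. Applying Lemma \ref{lem:CS} to $v-h$, and \eqref{eq:moll1} to $u_\ell$ and $u_\tau$, we find
\[
|Q_0\varphi|\le C\tau^{1-s}\Gamma^{1/2}+Ct_0^{2-2s}\big(\ell^{\beta-2}+Z\tau^{2s-2}\big).
\]
Finally, $t_0^{-2s}/K=CJ^{s-1}(Z+\tau^{-2s}\rho^\beta)$. In view of \eqref{eq:small}, these bounds give
\[
\frac{\cL X}{KX}\ge\theta L^\eps_{\bar\mu}\varphi-C\tau^{1-s}\Gamma^{1/2}-CJ^{s-1}Z-C\kappa^sG_0 .
\]
We insert this in \eqref{eq:bern}, divide by $\lambda X/\kappa$, and use $e^{-2J}\le X\le1$. The result is
\[
\theta L^\eps_{\bar\mu}\varphi\le CJ^{s-1}Z+Ce^{2J}\kappa^sG_0+\Big(C\tau^{1-s}\Gamma^{1/2}-\frac{\kappa^2G_0}{\lambda V_0^2}\,\Gamma\Big).
\]
By Young's inequality and \eqref{eq:small}, the last bracket is at most $C\tau^{2-2s}\lambda V_0^2/(\kappa^2G_0)\le C\kappa^2G_0$. Thus
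\begin{equation}\label{eq:Pphi}
L^\eps_{\bar\mu}\varphi(\bar x)\le CJ^{s-1}Z+Ce^{2J}\kappa^sG_0 .
\end{equation}

\emph{Step 4. Conclusion.} By \eqref{eq:close}, $\lambda|v-g|\le C\lambda\rho^\beta$ in $B_{4d}$. Also, for fixed $t$, $\Theta_z^\eps u_t\to\Theta_zu_t$ uniformly in $(x,z)$. So Lemma \ref{lem:reg}(b) gives
\begin{equation}\label{eq:Gbar}
G(\bar x)\le\la\bar\mu,a(\bar x)\ra\le L^\eps_{\bar\mu}\varphi(\bar x)+M_\tau(\bar x)+C\lambda\rho^\beta+o(1).
\end{equation}
Now let $\mu\in\cA$ be arbitrary. We convolve the inequality $\la\mu,a\ra\le G+\eps$ with $\zeta_r$ and evaluate at $0$. Since $|c_z-b_z(0)|\le C\ell^\alpha\le C\lambda\rho^\beta$ in $B_r$, we get
\begin{equation}\label{eq:conv}
L_\mu^\eps v_r(0)+\la\mu,b(0)\ra\le\sup_{B_d}G+C\lambda\rho^\beta+\eps .
\end{equation}
The function $w=(u-v)*\zeta_r$ satisfies $|w|+r^2|D^2w|\le C\rho^\beta$ in $B_{3d}$, and $|w|\le H$ in $\R^N$. Hence $|L_\mu^\eps w(0)|\le Cr^{-2s}\rho^\beta+CHd^{-2s}\le C\kappa^sG_0$. With this error we may replace $v_r$ by $u_r$ in \eqref{eq:conv}. We combine the result with \eqref{eq:supG}, \eqref{eq:Gbar} and \eqref{eq:Pphi}, and let $\eps\to0$. By the last identity in \eqref{eq:small}, this gives \eqref{eq:key}.
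\end{proof}

\subsection{Bounded data}
We prove part (i) of Theorems \ref{thm:main} and \ref{thm:general} in a slightly stronger form.

\begin{theorem}\label{thm:i}
Let $u$ solve \eqref{eq:E} in $B_1$, with $|u|,|b|\le1$. For every $\beta\in(0,2s)$ and $R<1$ there is $C=C(N,s,\theta,\beta,R)$ such that $|\delta_y^2u(x)|\le C|y|^\beta$ for all $x\in B_R$ and $y\in\R^N$.
\end{theorem}

\begin{proof}
Call $\beta\in(0,2s)$ admissible if the assertion holds for this $\beta$ and all $R<1$. By Lemma \ref{lem:holder}(a), small exponents are admissible. Any exponent below an admissible one is also admissible.

Let $\beta$ be admissible and let $R<R'<R''<1$. We cut off as in \eqref{eq:cut} and divide by a constant. Then $u$ solves \eqref{eq:E} in $B_{R''}$, and $u,b$ satisfy the bounds of Proposition \ref{prop:key} with $\alpha=0$. We apply that proposition with $J=1$ and $\gamma=(2s-\beta)/(24n)$. By \eqref{eq:moll2}, $M_\tau+Z\le C\tau^{\beta-2s}$. So for small $r$
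\[
M_r\le Cr^{\beta-2s+\omega}\quad\text{in }B_{R'},\qquad\text{where }\omega=\gamma\min\{\beta,2s-\beta\}<2s-\beta .
\]
By \eqref{eq:Msigma}, Lemma \ref{lem:riesz} and \eqref{eq:moll1}, for $x\in B_R$ we have
\[
|\delta_y^2u(x)|\le Cr^\beta+|\delta_y^2u_r(x)|\le Cr^\beta+Cr^{\beta-2s+\omega}|y|^{2s}.
\]
For small $|y|$ we choose $r=|y|^{2s/(2s-\omega)}$. This shows that $\beta'=2s\beta/(2s-\omega)$ is admissible. The map $\beta\mapsto\beta'$ is continuous on $(0,2s)$ and satisfies $\beta<\beta'<2s$. Therefore its iterates converge to $2s$.
\end{proof}

\subsection{H\"older data}
We now reach the exponent $2s$.

\begin{proof}[Proof of part {\rm(ii)} of Theorems \ref{thm:main} and \ref{thm:general}]
We may assume that $\|u\|_{C^\alpha(\R^N)}+\|f\|_{C^\alpha(B_1)}\le1$. Fix
\[
\gamma=\frac\alpha{24n},\qquad q=(1-\gamma)^{-1/2}>1,\qquad\beta=\frac{2s}q,\qquad3\omega=(1+\gamma)\beta-2s .
\]
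Here $\omega>0$, because $(1+\gamma)^2(1-\gamma)>1$. We cut off as in \eqref{eq:cut}, use Theorem \ref{thm:i}, and divide by a constant. Then $u$ solves \eqref{eq:E} in $B_{7/8}$, and $u,b$ satisfy the bounds of Proposition \ref{prop:key}. In $B_{7/8}$ the cut-off changes the quantities $L_\mu u$ and $L_\nu u$ only by uniformly bounded functions. For $k\ge0$ set
\[
r_k=e^{-q^k},\qquad R_k=\frac34+\frac1{8(k+1)},\qquad m_k=\sup_{B_{R_k}}M_{r_k}.
\]
Note that $r_{k+2}^{1-\gamma}=r_k$ and $r_{k+1}^\beta=r_k^{2s}$. There is $k_0\ge1$, depending only on $s$ and $\alpha$, such that for $k\ge k_0$
\[
12\sqrt{r_{k+2}}\le R_{k+1}-R_{k+2}\qquad\text{and}\qquad\omega q^{k+2}\ge1 .
\]

Let $k\ge k_0$ and $x_0\in B_{R_{k+2}}$. We apply Proposition \ref{prop:key} with $r=r_{k+2}$, $\tau=r_k$ and $J=\omega q^{k+2}$, so that $e^{2J}r^{3\omega}=r^\omega$. Every $x\in B_{6d}(x_0)$ is the center of a ball of radius $ck^{-2}$ contained in $B_{R_{k+1}}$. So \eqref{eq:Msigma} and Lemma \ref{lem:riesz}, applied to $u_{r_{k+1}}$, give for $|y|\le\tau$
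\[
|\delta_y^2u(x)|\le Cr_{k+1}^\beta+|\delta^2_yu_{r_{k+1}}(x)|\le C(m_{k+1}+k^4)\tau^{2s}.
\]
That is, $Z\le C(m_{k+1}+k^4)$. Now \eqref{eq:key} becomes
\[
m_{k+2}\le m_k+Cq^{-(1-s)k}(m_{k+1}+k^4)+Cr_{k+2}^\omega .
\]
Hence the numbers $\bar m_k=1+\max_{j\le k}m_j$ satisfy
\[
\bar m_{k+2}\le\big(1+Ck^4q^{-(1-s)k}+Cr_{k+2}^\omega\big)\,\bar m_{k+1}.
\]
The infinite product of these factors converges, and $\bar m_{k_0+1}\le C$ by \eqref{eq:moll2}. Thus $m_k\le C$ for all $k$.

It follows that $L_\mu u_{r_k}\le C$ and $L_\nu u_{r_k}\ge-C$ in $B_{3/4}$, for all $\mu\in\cA$ and $\nu\in\cB$. By Lemma \ref{lem:riesz} we also have $|\delta_y^2u_{r_k}|\le C|y|^{2s}$ in $B_{2/3}$. Letting $k\to\infty$ proves Theorem \ref{thm:general}. For \eqref{eq:mid} both families contain all the Dirac masses, so we obtain $|\Theta_zu|\le C$ for every $z$. This proves Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dirichlet}]
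By Lemma \ref{lem:holder}(b), $u\in C^\alpha(\R^N)$ for some $\alpha>0$. Apply Theorem \ref{thm:general}(ii), rescaled, in balls contained in $\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:liouville}]
For $R\ge1$ the functions $R^{-\beta_0}u(R\,\cdot)$ are entire solutions with the same growth bound. We multiply them by a fixed cut-off function equal to $1$ in $B_2$. As in \eqref{eq:cut}, the products solve \eqref{eq:E} in $B_1$. They are bounded independently of $R$, and so are their sources, because $\beta_0<2s$. Take $\beta\in(\beta_0,2s)$. Theorem \ref{thm:i} gives $|\delta_y^2u(x)|\le CR^{\beta_0-\beta}|y|^\beta$ for $|x|,|y|<R/2$. Letting $R\to\infty$, we see that all the second differences of $u$ vanish. Since $u$ is continuous, it is affine.
\end{proof}

\section{The exponent $2s$ is optimal}\label{sec:sharp}

In \cite[Section 3]{RR} solutions of the form $a(x_1)-a(x_2)$, whose extremal directions are the two axes, are used to show that the operator is nonlinear. We start from such a function and truncate it in a third variable. This creates cusps of $z\mapsto\Theta_zU$ at the extremal directions, and the cusps are steep enough to absorb a perturbation depending on $x_3$.

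\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $p(t)=c(4-t^2)_+^s$, with $c>0$ chosen so that $\Theta p=-1$ in $(-2,2)$; see \cite{Ge}. Take $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ in $[-1,1]$. For a large $R\ge2$ put
\[
U(x)=\chi(x_3/R)\big(p(x_2)-p(x_1)\big).
\]
On functions of $x_i$ alone, $\Theta_z$ acts as $|z_i|^{2s}\Theta$. So for $x\in B_1$
\[
\Theta_zU(x)=|z_1|^{2s}-|z_2|^{2s}+\Pi_1-\Pi_2,
\]
where
\[
\Pi_i=\int_\R\Big(1-\chi\Big(\frac{x_3+tz_3}R\Big)\Big)\frac{p(x_i+tz_i)}{|t|^{1+2s}}\,dt\ge0 .
\]
In particular $\Theta_{e_1}U=1$ and $\Theta_{e_2}U=-1$ in $B_1$. We claim that, for some $c_0\in(0,1/2)$,
\begin{equation}\label{eq:cusp}
|\Theta_zU(x)|\le1-c_0|z_3|^{2s}\qquad\text{for }x\in B_1,\ z\in\Sph .
\end{equation}
Exchanging $x_1$ and $x_2$ changes the sign of $U$, so it suffices to prove the upper bound.

\emph{Case 1: $\Pi_1>0$.} The integrand of $\Pi_1$ vanishes unless $|tz_3|\ge R/2$ and $|tz_1|\le3$. Hence $|z_1|\le6/R$ and $\Pi_1\le CR^{-2s}$. We fix $R$ so large that this forces $\Theta_zU\le1/2$.

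\emph{Case 2: $\Pi_1=0$.} Now $\Theta_zU\le1-|z_2|^{2s}-\Pi_2$, and we are done if $|z_2|\ge|z_3|/(8R)$. Otherwise, for $3R\le t|z_3|\le4R$ we have $|x_3+tz_3|\ge2R$ and $|x_2+tz_2|\le3/2$. Integrating over these $t$ gives $\Pi_2\ge c'R^{-2s}|z_3|^{2s}$ with $c'>0$. This proves \eqref{eq:cusp}.

Suppose first that $w$ is smooth, and let $u=U+w(x_3)$. Then $\Theta_zu=\Theta_zU+|z_3|^{2s}\Theta w(x_3)$. By \eqref{eq:cusp}, in $B_1$ this quantity lies in $[-1,1]$, and it equals $1$ at $z=e_1$ and $-1$ at $z=e_2$. Thus $\Lambda_N^su=1$ and $\Lambda_1^su=-1$, and $u$ is a classical solution, hence a viscosity solution. A general $w$ is the uniform limit of its mollifications, which satisfy the same bound. The conclusion follows from the stability of viscosity solutions under uniform convergence in $\R^N$.

For the last assertion let $w_0(\xi)=\operatorname{sgn}(\xi)|\xi|^{2s}$ if $s\ne1/2$, and $w_0(\xi)=\xi\log|\xi|$ if $s=1/2$. In both cases $\delta_t^2w_0(\xi)$ is positively homogeneous of degree $2s$ in $(\xi,t)$. At $\xi=\pm1$ it is $O(t^2)$ as $t\to0$ and, since $w_0$ is odd, $O(1+t^{2s-1}\log t)$ as $t\to\infty$. So $\int_0^\infty|\delta_t^2w_0(\xi)|\,t^{-1-2s}dt$ is a finite constant, independent of $\xi\ne0$. The corresponding integral for $\chi w_0$ is then bounded, and hence $\Theta(\chi w_0)\in L^\infty(\R)$. We take for $w$ a small multiple of $\chi w_0$. This function is H\"older continuous. Near $0$ it is not $C^\beta$ for any $\beta>2s$, and it is not Lipschitz if $s=1/2$.
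\end{proof}

\section{Possible extensions}\label{sec:ext}

We end with some questions that our arguments do not settle.

\subsection{Intermediate eigenvalues}
Our results cover the trace fractional Laplacian only for $N=2$. For $N\ge3$ that operator contains the max-min terms $\Lambda_2^s,\dots,\Lambda_{N-1}^s$, and we know no analogue of \eqref{eq:formal} for them. It would be interesting to decide whether its solutions are $C^1$ for every $s>1/2$.

\subsection{The plane}
The example of Section \ref{sec:sharp} needs a variable transversal to both extremal directions. For $N=2$ we do not know whether solutions with H\"older data are better than $C^{2s}$.

\subsection{The endpoint and the limit $s\nearrow1$}
We do not know whether the bound $|\delta_y^2u|\le C|y|^{2s}$ holds for data that are merely bounded and continuous. Also, the constants in our proofs degenerate as $s\nearrow1$, as the factor $J^{s-1}$ in \eqref{eq:key} shows. Estimates that are uniform in $s$ would improve the convergence to the local problem proved in \cite{RR}.

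\end{document}
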